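\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\sfT}{\mathsf T}
\newcommand{\wideand}{ \quad \text{ and } \quad }

\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\tail}{tail}

\title[Minimally non-totally unimodular matrices and holes]{Minimally non-totally unimodular matrices and unbalanced holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
    We prove that every minimally non-totally unimodular $0,\pm1$ matrix becomes an unbalanced hole after multiplication by a suitable totally unimodular matrix.
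    This confirms a conjecture of Padberg, in the form given to it by Cornu\'ejols and Zuluaga.
    The proof yields an explicit list of all minimally non-totally unimodular matrices, indexed by words on eight letters.
\end{abstract}
\maketitle

\section{Introduction}
A matrix is \emph{totally unimodular} if all its minors belong to $\{0,\pm1\}$.
Such matrices account for many of the integrality theorems of combinatorial optimization~\cite{Schrijver}.
The property passes to submatrices, so it is determined by its minimal obstructions.
A $0,\pm1$ matrix is \emph{minimally non-totally unimodular}, or \emph{almost totally unimodular}, if it fails to be totally unimodular while all its proper submatrices are totally unimodular.
The basic examples are the unbalanced holes.
A \emph{hole} is a $0,\pm1$ matrix whose bipartite support graph is a cycle, and it is \emph{unbalanced} if the sum of its entries is $2$ modulo~$4$.
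Camion~\cite{Camion} showed that all minimally non-totally unimodular matrices share several features of unbalanced holes; for instance, they are square and have determinant~$\pm2$.

In 1988, Padberg~\cite{Padberg} conjectured that every minimally non-totally unimodular matrix can be brought to an unbalanced hole by a transformation that preserves total unimodularity.
Cornu\'ejols and Zuluaga~\cite{CZ} disproved the original formulation.
They proposed instead that the transformation can always be taken to be multiplication by a totally unimodular matrix.
Caoduro, Neuwohner, and Paat~\cite{CNP} recently proved this when the matrix or its transpose is the incidence matrix of a disjoint mixed hypergraph or of a laminar hypergraph.
In these classes, the hyperedges of size at least four are pairwise disjoint or form a laminar family.
We prove the conjecture in general.

\begin{theorem}\label{thm:main}
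    For every minimally non-totally unimodular matrix~$A$, there is a totally unimodular matrix~$L$ such that $LA$ is an unbalanced hole.
\end{theorem}

The cases in~\cite{CNP} are settled by listing the obstructions that can occur, namely odd cycles, tree houses, and avocados.
In general, only a recursive construction due to Truemper~\cite{TruemperVII,TruemperBook} was available, and a complete list is regarded in~\cite{CNP} as unlikely to be found.
We obtain such a list by describing the inverses.

Let $w=w_1\cdots w_m$ be a word with letters in~$\Z/8\Z$.
The rows of the matrix~$Q(w)$ are indexed by the positions of the odd letters, and its columns by the positions of the even letters.
Its entries are
\begin{equation}\label{eq:Qw}
    Q(w)_{ij}=
    \begin{cases}
        -1,&j<i \text{ and } w_i-w_j=\pm1,\\
        1,&\text{otherwise}.
    \end{cases}
\end{equation}
We call $w$ \emph{admissible} if $Q(w)$ is invertible of order at least two, and we then put
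$$
    A(w)=2Q(w)^{-1}.
$$
Both admissibility and the entries of~$A(w)$ can be read off from a graph attached to~$w$; see Proposition~\ref{prop:forest}.
Throughout, matrices that differ only by permutations and sign changes of rows and columns are said to be \emph{equivalent}.

\begin{theorem}\label{thm:list}
    A matrix is minimally non-totally unimodular if and only if it is equivalent to~$A(w)$ for an admissible word~$w$.
\end{theorem}

For example, $(10)^n$ gives the unbalanced hole of order~$n$.
For odd $a,b,c$, the word $1(21)^a(45)^b(07)^c0$ gives the edge-vertex incidence matrix of a tree house, up to equivalence.
A hypergraph is \emph{unimodular} if its incidence matrix is totally unimodular.
Theorem~\ref{thm:list} extends the forbidden substructure characterizations of~\cite{CNP} to all hypergraphs.

\begin{corollary}\label{cor:hypergraph}
    A hypergraph is unimodular if and only if no submatrix of its incidence matrix is equivalent to~$A(w)$ for an admissible word~$w$.
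    Up to equivalence, there are at most $64^n$ minimally non-totally unimodular matrices of order~$n$.
\end{corollary}

Our approach comes from the classification of complement minimally non-totally unimodular matrices by Choi and Vall\'ee~\cite{CV}.
Building on Truemper's work~\cite{Truemper1980,TruemperBook}, they encode a $\pm1$ matrix by a binary matroid with a circuit-hyperplane, and they apply a structure theorem from matroid theory.
In their setting, relaxing the circuit-hyperplane gives one of the excluded minors found in~\cite{MOOW}.
We apply the same encoding to~$2A^{-1}$.
The binary matroid is then regular or almost regular, and the relevant structure theorem is Truemper's reduction of almost regular matroids to two small matroids~\cite{TruemperVII}.
Explicit descriptions of some related families of matroids were given by Kingan and Lemos~\cite{KL}.

The new ingredient is a planar model for the matrices~$Q(w)$, developed in Section~\ref{sec:cross}.
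It shows that these matrices are closed under the steps of Truemper's reduction, and it produces~$L$ by sorting points from left to right.
We translate the reduction into matrix operations in Section~\ref{sec:matroid}.
In Section~\ref{sec:exception}, we study a $5\times6$ matrix that accounts for the second of the two small matroids and never leads to an invertible matrix.
The proofs are completed in Section~\ref{sec:proof}.

\section{Thin matrices and their cores}\label{sec:thin}

A \emph{sign matrix} is a possibly rectangular matrix with entries~$\pm1$.
We say that a matrix \emph{contains}~$P$ if it has a submatrix equivalent to~$P$.

Choose a row and a column of a sign matrix~$Q$, move them to the first position, and make them all ones by sign changes.
This brings~$Q$ to the form
\begin{equation}\label{eq:core}
    H(B)=
    \begin{bmatrix}
        1&\one^{\sfT}\\
        \one&\one\one^{\sfT}-2B
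    \end{bmatrix}
\end{equation}
for a $0,1$ matrix~$B$, the \emph{core} of~$Q$ at the chosen row and column.
If $Q$ is square of order~$k$, then subtracting the first column from the others gives
\begin{equation}\label{eq:core-det}
    |\det Q|=2^{k-1}|\det B|.
\end{equation}

A sign matrix is \emph{thin} if, for every $k\geq1$, its $k\times k$ minors belong to $\{0,\pm2^{k-1}\}$.
The name is taken from the thin te-interlaces of Chervet, Grappe, and Vall\'ee~\cite{CGV}, who also observed the following correspondence.

\begin{lemma}\label{lem:inverse}
    A matrix~$A$ is minimally non-totally unimodular if and only if $A=2Q^{-1}$ for an invertible thin matrix~$Q$ of order at least two.
\end{lemma}
\begin{proof}
    Suppose that $A$ is minimally non-totally unimodular.
    By Camion's theorem~\cite{Camion}, $A$ is square of order $n\geq2$, $\det A=\pm2$, and $Q=2A^{-1}$ is a sign matrix.
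    Conversely, if $Q$ is invertible and thin of order~$n$, then $A=2Q^{-1}$ also has determinant~$\pm2$.
    In either situation, Jacobi's identity shows that a $k\times k$ minor of~$Q$ is $\pm2^{k-1}$ times the complementary minor of~$A$.
    Hence $Q$ is thin exactly when all proper minors of~$A$ belong to $\{0,\pm1\}$.
\end{proof}

\begin{lemma}\label{lem:core-TU}
    If $H(B)$ is thin, then $[\one\mid B]$ is totally unimodular.
\end{lemma}
\begin{proof}
    Apply~\eqref{eq:core-det} to the square submatrices of~$H(B)$ that use the first row and the first column.
    This shows that $B$ is totally unimodular.
    Now take a $k\times k$ submatrix of~$H(B)$ that uses the first column but not the first row.
    Subtracting its first column from the others shows that its determinant is $(-2)^{k-1}$ times the corresponding minor of $[\one\mid B]$.
    These are the remaining minors of $[\one\mid B]$.
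\end{proof}

By a \emph{Hadamard matrix} we always mean a $4\times4$ sign matrix with pairwise orthogonal columns, such as $\one\one^{\sfT}-2I_4$.
A sign matrix is \emph{Hadamard-free} if it contains no Hadamard matrix.
Hadamard matrices have determinant~$\pm16$, so thin matrices are Hadamard-free.

We use two operations on sign matrices, both considered up to equivalence.
A \emph{duplication} repeats a row or a column.
An \emph{exchange} replaces either one of the matrices
\begin{equation}\label{eq:exchange}
    Q_{\mathrm{row}}=
    \begin{bmatrix}
        Z&u\\
        v^{\sfT}&1\\
        v^{\sfT}&-1
    \end{bmatrix}
    \wideand
    Q_{\mathrm{col}}=
    \begin{bmatrix}
        Z&u&u\\
        v^{\sfT}&1&-1
    \end{bmatrix}
\end{equation}
by the other.
Thus an exchange is available precisely when two rows, or two columns, differ in exactly one position after a possible sign change.
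The two directions in~\eqref{eq:exchange} correspond to each other under transposition.

\begin{lemma}\label{lem:exchange}
    Let $Q'$ arise from~$Q$ by an exchange.
    Suppose that $Q$ contains a matrix~$P$ in which no two rows and no two columns are equal up to sign.
    Then $Q'$ contains~$P$ or a matrix arising from~$P$ by an exchange.
    Moreover, duplications and exchanges preserve the class of Hadamard-free matrices.
\end{lemma}
\begin{proof}
    We may assume that $Q=Q_{\mathrm{row}}$, that $Q'=Q_{\mathrm{col}}$, and that $P$ is a submatrix of~$Q$.
    If $P$ uses at most one of the last two rows, then it is also a submatrix of~$Q'$.
    If it uses both, then it uses the last column, since its rows are distinct.
    The exchange then restricts to an exchange of~$P$.

    Any two rows, and any two columns, of a Hadamard matrix differ in exactly two of the four positions.
    Hence a duplication cannot create a Hadamard submatrix, and a Hadamard matrix admits no exchange.
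    The first assertion, with $Q$ and $Q'$ interchanged, now gives the second.
\end{proof}

\section{Cross matrices}\label{sec:cross}

A \emph{cross matrix} is a sign matrix equivalent to~$Q(w)$ for some word~$w$.
Deleting a letter of~$w$ deletes a row or a column of~$Q(w)$.
Reversing~$w$ and adding~$1$ to each letter transposes~$Q(w)$, up to permutations.
Therefore the class of cross matrices is closed under taking submatrices and transposes.

An \emph{arrangement} consists of finitely many points of~$\R^2$ and finitely many vertical or horizontal lines avoiding these points.
Repeated points and repeated lines are allowed.
Its matrix has one row for each point and one column for each line.
The entry is~$1$ if the point lies to the right of, or above, the line, and it is~$-1$ otherwise.
A sign matrix is \emph{planar} if it is equivalent to the matrix of an arrangement.
A point is a \emph{corner} if it lies to the left of all vertical lines or to the right of all of them, and also below all horizontal lines or above all of them.

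For $k\in\Z/8\Z$, define $u_k\in\R^2$ by
$$
    u_0=(1,0),\quad u_1=(1,1),\quad u_2=(0,1),\quad u_3=(-1,1), \wideand u_{k+4}=-u_k.
$$
The \emph{arrangement of a word~$w$} has the point $i\,u_{w_i}$ for each odd letter~$w_i$, and the line $\{z:\langle z,u_{w_j}\rangle=j\}$ for each even letter~$w_j$.
Its points lie on the cross $|x|=|y|$, and its lines are distinct.
For odd~$k$ and even~$l$, the product $\langle u_k,u_l\rangle$ equals~$1$ if $k-l=\pm1$ and equals~$-1$ otherwise.
Thus $Q(w)_{ij}=-1$ exactly when line~$j$ separates point~$i$ from the origin.
It follows that $Q(w)$ is the matrix of this arrangement, up to sign changes of columns.

\begin{proposition}\label{prop:hole}
    Let $Q$ be a cross matrix with $n\geq2$ rows.
    There is an unbalanced hole~$C$ of order~$n$ such that $\frac12CQ$ is totally unimodular.
\end{proposition}
\begin{proof}
    Changing the sign of a column of a hole changes the sum of its entries by $0$ or~$\pm4$.
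    The statement is therefore invariant under equivalence, and we may assume that $Q$ is the matrix of the arrangement of a word.

    Number the points $(x_1,y_1),\ldots,(x_n,y_n)$.
    The point given by the last odd letter maximizes both $|x|$ and~$|y|$.
    Reflections in the coordinate axes only change signs of columns.
    After such reflections and a renumbering, we have
    $$
        x_1<\cdots<x_n \wideand y_n=\max_i y_i.
    $$
    A line with all points on one side gives a constant column.
    Replace each such line by a horizontal line below all points; this again only changes signs of columns.
    Now every vertical line separates the first point from the last, and every horizontal line lies below the last point.

    Let $C$ be the matrix with rows
    $$
        e_2-e_1,\quad e_3-e_2,\quad\ldots,\quad e_n-e_{n-1},\quad e_1+e_n.
    $$
    This is a hole whose entries sum to~$2$.
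    Put $L=\frac12CQ$.

    A vertical line gives a column $(-1,\ldots,-1,1,\ldots,1)^{\sfT}$ of~$Q$ in which both signs occur.
    The corresponding column of~$L$ is a unit vector.
    Let $L'$ consist of the other columns of~$L$, ordered by the height~$b$ of their lines.
    For $i<n$, row~$i$ of~$L'$ is, up to sign, the indicator vector of the lines with $b$ between $y_i$ and~$y_{i+1}$.
    Row~$n$ is the indicator vector of the lines with $b<y_1$.
    After sign changes of rows, $L'$ is thus a $0,1$ matrix with consecutive ones in each row.
    Such a matrix is totally unimodular~\cite[Section~19.3]{Schrijver}.
    Appending unit columns preserves total unimodularity, so $L$ is totally unimodular.
\end{proof}

\begin{corollary}\label{cor:cross-thin}
    Every cross matrix is thin.
\end{corollary}
\begin{proof}
    Let $P$ be a square submatrix of order $k\geq2$.
    It is a cross matrix, so $L=\frac12CP$ is totally unimodular for some unbalanced hole~$C$.
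    Since $|\det C|=2$, we obtain $|\det P|=2^{k-1}|\det L|\in\{0,2^{k-1}\}$.
\end{proof}

The next lemma frees us from keeping the points on the cross.
Its proof removes one corner at a time, as in the description of the permutations that can be drawn on an~X; see~\cite{Elizalde}.

\begin{lemma}\label{lem:planar}
    A sign matrix is a cross matrix if and only if it is planar and Hadamard-free.
\end{lemma}
\begin{proof}
    Cross matrices are planar, and they are Hadamard-free by Corollary~\ref{cor:cross-thin}.

    Conversely, consider an arrangement whose matrix is Hadamard-free.
    We show that the arrangement of some word has the same matrix, with vertical lines corresponding to vertical lines and horizontal lines to horizontal lines.
    We use induction on the total number of points and lines, allowing either set to be empty.

    Appending a suitable even letter to a word adds a vertical or horizontal line with all points on a prescribed side.
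    Appending a suitable odd letter adds a corner of any prescribed one of the four kinds.
    Hence we are done by induction if some line has all points on one side, or if some point is a corner.

    Suppose that the arrangement is nonempty and that neither case occurs.
    Then there is at least one point.
    If there were no vertical line, a highest point would be a corner.
    So there is a vertical line and, by symmetry, a horizontal line.
    Consider the leftmost and rightmost vertical lines, and the lowest and highest horizontal lines.
    Some point lies to the left of the leftmost line.
    As it is not a corner, it lies between the lowest and the highest lines.
    The same argument applies on the other three sides.
    We obtain four points and four distinct lines such that each line separates its own point from the other three.
    They give a submatrix equivalent to $\one\one^{\sfT}-2I_4$, a contradiction.
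\end{proof}

\begin{proposition}\label{prop:closed}
    The class of cross matrices is closed under duplications and exchanges.
\end{proposition}
\begin{proof}
    By Lemmas~\ref{lem:exchange} and~\ref{lem:planar}, it suffices to show that the resulting matrix is planar.
    This is clear for a duplication.
    For an exchange, we may transpose and assume that the given cross matrix is~$Q_{\mathrm{row}}$ in~\eqref{eq:exchange}.

    Take the arrangement of a word whose matrix is equivalent to~$Q_{\mathrm{row}}$.
    Let $p$ and~$p'$ be the points of the last two rows, and let $\ell$ be the line of the last column.
    By symmetry, assume that $\ell$ is vertical.
    Depending on the signs of the two rows, either $\ell$ is the only line separating $p$ from~$p'$, or it is the only line that does not separate them.

    Consider the second case, and suppose that both points lie to the right of~$\ell$; the other side is symmetric.
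    Name the points so that the first coordinate of~$p'$ is at least that of~$p$.
    Then $p'$ lies to the right of every vertical line.
    Every horizontal line separates the two points, so $p'$ lies above all of them or below all of them.
    Thus $p'$ is a corner.
    Moving it to the opposite corner multiplies its row by~$-1$ and puts us in the first case.

    In the first case, replace~$\ell$ by two vertical lines very close to it, one on each side.
    Replace $p$ and~$p'$ by a single point between these two lines, at the height of~$p$.
    The new point is on the same side as~$p$ of every other line.
    The matrix of the new arrangement is therefore equivalent to~$Q_{\mathrm{col}}$.
\end{proof}

We shall recognize planar matrices by the following criterion.
The \emph{negative set} of a column is the set of rows in which it has the entry~$-1$.

\begin{lemma}\label{lem:chains}
    If the negative sets of the columns of~$Q$ can be partitioned into two chains under inclusion, then $Q$ is planar.
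    In particular, a sign matrix with at most three rows or at most three columns is a cross matrix.
\end{lemma}
\begin{proof}
    Let $X_1\subseteq\cdots\subseteq X_s$ be the first chain.
    As the $x$-coordinate of a row, take the number of these sets that do not contain it.
    The line $x=t-\frac12$ then gives the column with negative set~$X_t$.
    Treat the second chain in the same way, using the $y$-coordinate.

    Suppose that $Q$ has at most three rows.
    After sign changes of columns, every negative set is one of $\emptyset$, $\{1\}$, $\{1,2\}$, and~$\{2\}$.
    So $Q$ is planar.
    It is also Hadamard-free, and Lemma~\ref{lem:planar} applies.
    The statement for columns follows by transposition.
\end{proof}

\section{The almost regular matroid}\label{sec:matroid}

For matroid terminology, we refer to~\cite{Oxley}.
Let $Q$ be a sign matrix with row set~$\cJ$ and column set~$\cK$.
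For $j\in\cK$, let $f_j\in\F_2^{\cJ}$ be the indicator vector of the negative set of column~$j$.
Define the binary matroid~$N(Q)$ on $\cJ\sqcup\cK$ by the vectors
\begin{equation}\label{eq:vectors}
    i\longmapsto(0,e_i)\quad(i\in\cJ) \wideand j\longmapsto(1,f_j)\quad(j\in\cK)
\end{equation}
in $\F_2\oplus\bigl(\F_2^{\cJ}/\langle\one\rangle\bigr)$.
Changing the sign of a column leaves these vectors unchanged, and changing the sign of a row applies a linear automorphism to them.
Hence $N(Q)$ depends only on the equivalence class of~$Q$.
The set~$\cJ$ is a circuit-hyperplane, and so $\cK$ is a cocircuit.

Let $B$ be the core of~$Q$ at row~$i$ and column~$j$.
With respect to the basis $\{j\}\cup(\cJ-\{i\})$, the matroid has the representation
\begin{equation}\label{eq:DB}
    [I\mid D(B)], \qquad
    D(B)=\begin{bmatrix}0&\one^{\sfT}\\ \one&B\end{bmatrix},
\end{equation}
where the columns of~$D(B)$ are labeled by $i$ and by $\cK-\{j\}$.
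This is the matroid denoted by~$N_B$ in~\cite{CV}, except that $B$ may now be rectangular.

We record three properties.
First, $D(B)^{\sfT}=D(B^{\sfT})$, so $N(Q)^*=N(Q^{\sfT})$.
Second, removing a column of~$Q$ deletes an element of~$N(Q)$, and by duality removing a row contracts an element.
Third, a binary matroid has only one standard representation with respect to a given basis.
Thus $N(Q)$, together with the partition $(\cJ,\cK)$, determines~$Q$ up to equivalence.

There are four vectors in $\{\pm1\}^3$ up to sign.
Call three rows of~$Q$ \emph{full} if all four occur among the restrictions of the columns to these rows.
Full triples of columns are defined by transposition.

\begin{lemma}\label{lem:regular}
    If $Q$ has a full triple of rows or columns, then $N(Q)$ is not regular.
    If it has neither, then $Q$ is planar.
\end{lemma}
\begin{proof}
    A full triple of rows gives a $3\times4$ submatrix for which~\eqref{eq:vectors} lists all seven nonzero vectors of a three-dimensional space.
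    So $N(Q)$ has an $F_7$-minor.
    Dually, a full triple of columns gives an $F_7^*$-minor.

    Now suppose that there is no full triple, and bring~$Q$ to the form~\eqref{eq:core}.
    If two negative sets intersect and are incomparable, then their columns form a full triple with the first column.
    If three nonempty negative sets are pairwise disjoint, then choosing one row from each gives a full triple of rows.
    Hence no three negative sets are pairwise incomparable.
    By Dilworth's theorem, they can be partitioned into two chains, and Lemma~\ref{lem:chains} applies.
\end{proof}

Following Truemper~\cite{TruemperVII}, an \emph{almost regular matroid} is a nonregular binary matroid~$N$ whose elements are labeled \emph{del} or \emph{con}, with both labels occurring, such that the following conditions hold.
\begin{enumerate}
    \item If $e$ is labeled del, then $N\setminus e$ is regular.
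    If $e$ is labeled con, then $N/e$ is regular.
    \item Every circuit has an even number of con elements, and every cocircuit has an even number of del elements.
\end{enumerate}
The labels are part of the data, and duality interchanges them.
In~$N(Q)$, we label the elements of~$\cJ$ by del and those of~$\cK$ by con.

\begin{lemma}\label{lem:almost-regular}
    If $Q$ is thin and $N(Q)$ is not regular, then $N(Q)$ is almost regular.
\end{lemma}
\begin{proof}
    Let $j\in\cK$, and let $B$ be a core of~$Q$ at column~$j$.
    By~\eqref{eq:DB}, the matroid $N(Q)/j$ is represented by $[I\mid\one\mid B]$.
    It is regular by Lemma~\ref{lem:core-TU}.
    Since $Q^{\sfT}$ is also thin, duality shows that $N(Q)\setminus i$ is regular for $i\in\cJ$.
    The parity conditions hold because $\cK$ is a cocircuit and $\cJ$ is a circuit of a binary matroid.
\end{proof}

A \emph{reduction step} on a labeled binary matroid is one of the following two operations, or the dual of one of them.
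\begin{enumerate}
    \item[(R1)] Delete one of two parallel con elements.
    \item[(R2)] Perform a $\Delta$-$Y$ exchange on a coindependent triangle $\{a,b,a+b\}$, where $a,b$ are labeled con and $a+b$ is labeled del.
    That is, take a vector~$z$ outside the span of the matroid and replace the triangle by the triad $\{z,z+a,z+b\}$.
    Label $z$ by con, and label $z+a$ and $z+b$ by del.
\end{enumerate}
All other elements keep their labels.
We can now state the structure theorem on which our proof rests.
Truemper formulates it with the steps reversed, as a construction starting from two labeled matrices $B^7$ and~$B^{11}$.

\begin{theorem}[{\cite{TruemperVII}; see also \cite[Sections~4.4 and~12.4]{TruemperBook}}]\label{thm:truemper}
    There are almost regular matroids $N_7$ and~$N_{11}$, with $7$ and $11$ elements respectively, such that every almost regular matroid can be transformed into one of them by a sequence of reduction steps.
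\end{theorem}

\begin{lemma}\label{lem:translate}
    Suppose that $N'$ is obtained from~$N(Q)$ by a reduction step.
    Then $N'\cong N(Q')$ as labeled matroids, for a sign matrix~$Q'$ from which $Q$ arises by a duplication or an exchange.
\end{lemma}
\begin{proof}
    By duality, it suffices to treat (R1) and (R2).
    Two elements of~$\cK$ are parallel exactly when their columns are equal up to sign.
    This settles~(R1).

    In~(R2), the triangle consists of two columns $j,j'$ and a row~$i$, with $f_j+f_{j'}=e_i$ modulo~$\one$.
    So we may assume that $Q=Q_{\mathrm{col}}$, where $j,j'$ are the last two columns, in this order, and $i$ is the last row.
    Put $Q'=Q_{\mathrm{row}}$.
    Let $i_1,i_2$ be its last two rows, in this order, and let $z$ be the vector of its last column.

    Repeating the coordinate~$i$ embeds the ambient space of~$N(Q)$ in that of~$N(Q')$.
    The image is the hyperplane on which the coordinates $i_1$ and~$i_2$ agree, and $z$ lies outside it.
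    The embedding sends each element other than $i,j,j'$ to the corresponding element of~$N(Q')$.
    If $a$ and~$b$ are the images of $j$ and~$j'$, then
    $$
        z+a=(0,e_{i_2}) \wideand z+b=(0,e_{i_1}).
    $$
    Hence $N(Q')$ is the result of~(R2), with the required labels.
\end{proof}

\begin{proposition}\label{prop:reduce}
    Let $Q$ be a thin matrix that is not a cross matrix.
    Then $Q$ arises by duplications and exchanges from a sign matrix~$Q_0$ with $N(Q_0)\cong N_{11}$ as labeled matroids.
\end{proposition}
\begin{proof}
    By Lemma~\ref{lem:planar}, $Q$ is not planar.
    Lemmas~\ref{lem:regular} and~\ref{lem:almost-regular} show that $N(Q)$ is almost regular.
    By Theorem~\ref{thm:truemper} and Lemma~\ref{lem:translate}, $Q$ arises by duplications and exchanges from a matrix~$Q_0$ whose labeled matroid is $N_7$ or~$N_{11}$.
    In the first case, $Q_0$ has at most three rows or at most three columns.
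    It is then a cross matrix by Lemma~\ref{lem:chains}, and so is~$Q$ by Proposition~\ref{prop:closed}.
    This leaves the second case.
\end{proof}

\section{The exceptional matrix}\label{sec:exception}

We now identify the matrix~$Q_0$ in Proposition~\ref{prop:reduce}.
Let
$$
    S=\left[\begin{array}{rrrrrr}
        1&1&1&1&1&1\\
        -1&1&-1&1&-1&1\\
        -1&1&1&-1&1&-1\\
        1&-1&-1&1&1&-1\\
        1&-1&1&-1&-1&1
    \end{array}\right].
$$
Number its rows $0,1,2,3,4$, and name its columns $12,34,13,24,14,23$ after their negative sets.
Every permutation of the rows $1,2,3,4$ extends to a symmetry of~$S$.

\begin{lemma}\label{lem:dependent}
    If $S$ is a submatrix of a Hadamard-free matrix~$Q$, then the four rows of~$Q$ that extend the rows $1,2,3,4$ of~$S$ sum to zero.
\end{lemma}
\begin{proof}
    Suppose that some column~$c$ has a nonzero sum on these four rows.
    Then three of its four entries are equal.
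    By symmetry and a sign change of~$c$, we may assume that $c$ has the entry~$1$ in rows $2,3,4$.
    Restrict~$Q$ to the rows $0,2,3,4$.
    If $c$ has the entry~$1$ in row~$0$, then $c,23,24,34$ form a Hadamard matrix.
    Otherwise $c,12,13,14$ form a Hadamard matrix.
\end{proof}

\begin{lemma}\label{lem:S}
    The matrix~$S$ is thin, and it is not a cross matrix.
\end{lemma}
\begin{proof}
    The minors of order at most three have the required values by~\eqref{eq:core-det}.
    The minors of order five vanish, since the last four rows sum to zero.
    A minor of order four is divisible by~$8$.
    By Hadamard's inequality, it belongs to $\{0,\pm8\}$ unless it comes from a Hadamard matrix.
    Any three rows of a Hadamard matrix are full, because orthogonal columns cannot agree up to sign on three rows.
    However, any four rows of~$S$ include three of the rows $1,2,3,4$, and no column is constant on these three.
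    Hence $S$ is thin.

    Suppose that $S$ is equivalent to~$Q(w)$.
    Among the four letters of~$w$ that correspond to the rows $1,2,3,4$, let $k$ be the one that comes last.
    Insert the letter $k+1$ both immediately before and immediately after it.
    The new word gives a Hadamard-free matrix containing~$S$.
    By Lemma~\ref{lem:dependent}, the four rows satisfy a linear relation with coefficients~$\pm1$.
    This is impossible, since the two new columns differ in exactly one of these rows.
\end{proof}

\begin{lemma}\label{lem:S-closed}
    The class of sign matrices containing $S$ or~$S^{\sfT}$ is closed under duplications and exchanges.
\end{lemma}
\begin{proof}
    Only exchanges need an argument.
    Two rows of~$S$ differ in three or four of the six positions.
    Two columns differ in two of the five positions, unless their negative sets are disjoint, in which case they differ in four.
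    Thus Lemma~\ref{lem:exchange} applies to $S$ and~$S^{\sfT}$.
    Moreover, up to symmetry, the only exchange of~$S$ uses column~$12$ and the negative of column~$34$.
    It merges these columns and doubles row~$0$, giving
    $$
        \left[\begin{array}{rrrrr}
            1&1&1&1&1\\
            -1&1&1&1&1\\
            -1&-1&1&-1&1\\
            -1&1&-1&1&-1\\
            1&-1&1&1&-1\\
            1&1&-1&-1&1
        \end{array}\right].
    $$
    Change the signs of the last two columns and of the rows that start with~$-1$.
    The first column becomes~$\one$, and the other four columns display all six sign vectors with sum zero.
    So this matrix is equivalent to~$S^{\sfT}$.
    By transposition, every exchange of~$S^{\sfT}$ gives~$S$, and Lemma~\ref{lem:exchange} completes the proof.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
    A thin matrix is a cross matrix or contains $S$ or~$S^{\sfT}$.
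    In particular, every invertible thin matrix is a cross matrix.
\end{proposition}
\begin{proof}
    By Lemma~\ref{lem:S} and Proposition~\ref{prop:reduce}, the matrix~$S$ arises by duplications and exchanges from a matrix~$S_0$ with $N(S_0)\cong N_{11}$.
    Both matrices have eleven rows and columns in total, so no duplication is used.
    Exchanges are reversible, so $S_0$ contains $S$ or~$S^{\sfT}$ by Lemma~\ref{lem:S-closed}.

    Now let $Q$ be any thin matrix that is not a cross matrix, and take~$Q_0$ as in Proposition~\ref{prop:reduce}.
    The labeled matroids of $Q_0$ and~$S_0$ are isomorphic, so these matrices are equivalent.
    By Lemma~\ref{lem:S-closed} again, $Q$ contains $S$ or~$S^{\sfT}$.
    Lemma~\ref{lem:dependent} then shows that $Q$ has four linearly dependent rows or four linearly dependent columns.
    Hence $Q$ is not invertible.
\end{proof}

\section{The classification}\label{sec:proof}

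We first describe the admissible words and the matrices~$A(w)$ without matrix inversion.
Let $w$ have $n\geq2$ odd letters and $n$ even letters.
For each $k\in\{1,3,5,7\}$, the occurrences of~$k$ cut~$w$ into possibly empty intervals, which we call the \emph{$k$-gaps}.
There is one more $k$-gap than there are occurrences of~$k$.
Put $\varepsilon_1=\varepsilon_5=1$ and $\varepsilon_3=\varepsilon_7=-1$, and call a $k$-gap positive or negative according to~$\varepsilon_k$.

Define a directed graph~$G(w)$ as follows.
Its vertices are the gaps, where the last $1$-gap is identified with the last $5$-gap, and the last $3$-gap with the last $7$-gap.
Each even letter~$w_j$ lies in one $(w_j-1)$-gap and one $(w_j+1)$-gap.
It gives an arc~$j$ from the negative one of these two gaps to the positive one.
Thus $G(w)$ has $n+2$ vertices and $n$ arcs.
Connectivity will refer to the underlying undirected graph.

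Let $\pi$ be a real function on the vertices, and let $g_k$ be the first $k$-gap.
For an odd letter~$w_i$, let $i^-$ and~$i^+$ be the $w_i$-gaps just before and just after it.
Define $\delta(\pi)\in\R$ and $a(\pi)\in\R^n$ by
$$
    \delta(\pi)=\sum_{k\text{ odd}}\varepsilon_k\pi(g_k)
    \wideand
    a(\pi)_i=\varepsilon_{w_i}\bigl(\pi(i^+)-\pi(i^-)\bigr).
$$
For a set~$U$ of vertices, we write $\delta(U)$ and~$a(U)$ for the values at its indicator function.

\begin{proposition}\label{prop:forest}
    The word~$w$ is admissible if and only if $G(w)$ is a forest with two components and $\delta(T)\neq0$ for a component~$T$.
    In that case, the row of~$A(w)$ indexed by the arc~$j$ is
    $$
        a(U_j)-\frac{\delta(U_j)}{\delta(T)}\,a(T),
    $$
    where $U_j$ is the component of $G(w)-j$ containing the head of~$j$.
\end{proposition}
\begin{proof}
    Let $d$ be the value of~$\pi$ on the last $1$-gap minus its value on the last $3$-gap.
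    Telescoping along the occurrences of each odd letter gives
    $$
        \sum_i a(\pi)_i=2d-\delta(\pi)
    $$
    and, for each arc~$j$,
    $$
        \sum_{i:\,Q(w)_{ij}=-1}a(\pi)_i=d-\pi(\head j)+\pi(\tail j).
    $$
    Therefore, whenever $\delta(\pi)=0$,
    \begin{equation}\label{eq:potential}
        \bigl(a(\pi)^{\sfT}Q(w)\bigr)_j=2\bigl(\pi(\head j)-\pi(\tail j)\bigr).
    \end{equation}

    The space $\ker\delta$ has dimension~$n+1$.
    If $a(\pi)=0$, then $\pi$ is constant on the positive gaps and on the negative gaps.
    If also $\delta(\pi)=0$, the two constants agree.
    Hence $a$ induces an isomorphism from $\ker\delta$ modulo the constant functions onto~$\R^n$.
    By~\eqref{eq:potential}, $Q(w)$ is invertible if and only if every $\pi\in\ker\delta$ that is constant on each component is constant.

    The graph has at least two components, and it has exactly two if and only if it is a forest.
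    With three or more components, $\ker\delta$ contains a nonconstant function of the above kind.
    With two components, it does so exactly when $\delta(T)=0$.
    This proves the first assertion.

    For the second, take $\pi=\one_{U_j}-\frac{\delta(U_j)}{\delta(T)}\one_T$.
    This function lies in $\ker\delta$, increases by one along~$j$, and is unchanged along every other arc.
    Thus~\eqref{eq:potential} gives $a(\pi)^{\sfT}Q(w)=2e_j^{\sfT}$.
\end{proof}

We finish with the proofs of the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
    By Corollary~\ref{cor:cross-thin} and Proposition~\ref{prop:dichotomy}, an invertible sign matrix is thin if and only if it is a cross matrix.
    Equivalent invertible matrices have equivalent inverses.
    The theorem now follows from Lemma~\ref{lem:inverse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
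    By Theorem~\ref{thm:list}, $Q=2A^{-1}$ is a cross matrix of order at least two.
    Proposition~\ref{prop:hole} provides an unbalanced hole~$C$ such that $L=\frac12CQ$ is totally unimodular.
    Then $LA=CA^{-1}A=C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hypergraph}]
    A $0,1$ matrix is totally unimodular exactly when it has no minimally non-totally unimodular submatrix.
    So Theorem~\ref{thm:list} gives the first assertion.
    A matrix~$A(w)$ of order~$n$ comes from a word of length~$2n$, and there are $8^{2n}$ such words.
\end{proof}

\end{document}
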